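\documentclass[a4paper,11pt]{amsart}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\DD}{\mathcal D}
\newcommand{\tF}{\widetilde{\mathcal F}}
\newcommand{\tH}{\tilde h}
\newcommand{\Ul}{U_q(\mathfrak l_S)}
\newcommand{\e}{\varepsilon}
\newcommand{\exd}{\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bi}{\mathbf i}
\newcommand{\haar}{\mathbf h}
\newcommand{\ma}{\mathsf a}
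\newcommand{\mb}{\mathsf b}
\newcommand{\mc}{\mathsf c}
\newcommand{\md}{\mathsf d}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ind}{ind}

\title[Positive Modules over $\OO_q(G/L_S)$]{A Classification of Positive Modules over the Irreducible Quantum Flag Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $q$ close to $1$, the relative line modules $\EE_k$ over an irreducible quantum flag manifold are known to be positive for $k>0$ and negative for $k<0$. In this paper we determine all positive, flat, and negative modules, in every rank, for every positive $q\neq1$, and with no covariance assumption. Up to a smooth unitary isomorphism they are exactly the modules $\EE_k^{\oplus r}$, and every projectively flat Hermitian holomorphic module is of this form. In particular, the curvature constant is always a quantum integer, and flat Hermitian connections are smoothly trivial. For Hermitian connections of non-constant curvature we prove sharp curvature bounds in terms of rank and degree.
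\end{abstract}

\maketitle

\section{Introduction}

On an irreducible flag manifold, the homogeneous line bundles account for all Hermitian bundles whose curvature is a constant multiple of the K\"ahler form. Restriction to a projective line shows that the constant is an integer. After a twist the bundle is flat, and it is then trivial because the manifold is simply connected (see \cite{Kob} for background). No homogeneity is assumed in this argument, but it depends on points, paths, and parallel transport.

Positivity was carried over to noncommutative K\"ahler geometry by \'O Buachalla, \v S\v tov\'i\v cek, and van Roosmalen \cite{OSV}, as the hypothesis of their Kodaira vanishing theorem. They call an Hermitian holomorphic module positive if its Chern curvature is $-\theta\bi\kappa\otimes\id$, where $\kappa$ is the K\"ahler form and $\theta>0$. D\'iaz Garc\'ia, Krutov, \'O Buachalla, Somberg, and Strung showed that a \emph{covariant line} module over an irreducible quantum flag manifold $\OO_q(G/L_S)$ is positive, flat, or negative, and that $\EE_k>0>\EE_{-k}$ for $k>0$ \cite[Theorems 3.5 and 4.9]{DKOSS}. Their proof uses Hodge theory, and applies for $q$ in an interval around $1$.

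Our aim is to remove the assumptions of covariance, of rank one, and of closeness to the classical limit. Let $q>0$ with $q\ne1$, let $\alpha_x$ be the simple root outside $S$, and write
\begin{equation}\label{eq:qint}
p:=q^{(\alpha_x,\alpha_x)/2},\qquad (k):=\frac{1-p^{-2k}}{1-p^{-2}},\qquad\text{for }k\in\mathbb Z.
\end{equation}
The main results, \textbf{Theorems \ref{thm:smooth}} and \textbf{\ref{thm:main}}, say that a non-zero Hermitian holomorphic module is positive, flat, or negative precisely when its smooth completion is isomorphic, together with its metric and connection, to that of some $\EE_k^{\oplus r}$. In this case $\theta=(k)$. It is enough to assume that the curvature is $\omega\otimes\id$ for some $2$-form $\omega$.

We also consider curvature which is not constant. Any Hermitian connection has a self-adjoint curvature operator $\Theta$, equal to $\theta$ in the situation above. In \textbf{Theorem \ref{thm:bounds}} we show that, for a module of rank $r>0$ and degree $d$,
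\[
\theta_-\le\Theta\le\theta_+\quad\Longrightarrow\quad \theta_-\le\big(\lfloor d/r\rfloor\big)\le\big(\lceil d/r\rceil\big)\le\theta_+ .
\]
These bounds are attained for all $r$ and $d$. They imply that the sign of $\EE_k$ cannot be changed by any choice of metric or holomorphic structure, \textbf{Corollary \ref{cor:weak}}.

The closest earlier work concerns covariant connections or bimodule connections. Quantum integer formulae for the curvature of $\EE_k$ appear in \cite{BMbook} for the Podle\'s sphere and in \cite{KO} for quantum projective space, and \'Ca\'ci\'c \cite{Cacic} derives such formulae from a cocycle identity for line bimodules. Without covariance, holomorphic structures are far from unique: there are infinitely many gauge classes already on line modules over the Podle\'s sphere \cite{GLMPW}, see also \cite{BGK,AKL}. Schm\"udgen and Wagner \cite{SW} showed that the line modules give all irreducible \emph{integrable} representations of the cross product of a Podle\'s sphere with $U_q(\mathfrak{su}_2)$. For us, integrability is the main thing to be proved. We do so using a Casimir element, in the spirit of Nelson \cite{Nelson}. The device of subtracting an inner twisted derivation, used in \S\ref{sec:bounds}, is a version of the decoupling in \cite{SW}.

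The smooth completion is needed in the classical statement. We do not know whether it can always be avoided for $q\neq1$, see Remark \ref{rem:open}.

\subsection{Summary of the Paper}
In \S\ref{sec:prelim} we fix conventions and introduce smooth modules. In \S\ref{sec:pullback} we pull a connection back to $\OO_q(G)$, where its curvature measures the failure of the relations of $U_q(\mathfrak g)$. In \S\ref{sec:bounds} we restrict to a quantum projective line and obtain the curvature bounds from the spectrum of a $q$-oscillator. In \S\ref{sec:class} we prove the classification. Appendix \ref{app} determines the commutant of $\OO_q(G/L_S)$ in $\OO_q(G)$.

\section{Preliminaries}\label{sec:prelim}

We use the conventions of \cite{DKOSS}, and refer to \cite{KS} for standard facts about quantum groups. Throughout, $q>0$, $q\neq1$, $Q:=\max(q,q^{-1})$, and $\bi:=\sqrt{-1}$.

\subsection{Irreducible Quantum Flag Manifolds}
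Let $\mathfrak g$ be a complex simple Lie algebra with highest root $\vartheta$, and with short roots of squared length $2$. The Hopf $*$-algebra $U:=U_q(\mathfrak g)$ has generators $E_i,F_i,K_i^{\pm1}$, where $K_i$ is grouplike and self-adjoint, $K_iE_jK_i^{-1}=q^{(\alpha_i,\alpha_j)}E_j$, and
\[
\Delta E_i=E_i\otimes K_i+1\otimes E_i,\qquad \Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i,\qquad E_i^*=K_iF_i .
\]
The algebra of matrix coefficients $A:=\OO_q(G)=\bigoplus_\mu C(V_\mu)$, for $G$ simply connected, is a domain. On its $C^*$-completion $C(G_q)$ the Haar state $\haar$ is faithful and the counit $\e$ is continuous. We write $Xa:=a_{(1)}\langle X,a_{(2)}\rangle$. This makes $A$ a $U$-module algebra, with
\begin{equation}\label{eq:star}
E_i(a^*)=-(F_ia)^*,\qquad K_i(a^*)=(K_i^{-1}a)^*,\qquad \haar(Xa)=\e(X)\haar(a).
\end{equation}

Fix a simple root $\alpha_x$ with coefficient $1$ in $\vartheta$. It is necessarily long. Let $S$ consist of the other simple roots, abbreviate $E:=E_x$, $F:=F_x$, $K:=K_x$, and let $p$ and $(k)$ be as in \eqref{eq:qint}. Note that $(k)$ is strictly increasing in $k$, and $(0)=0$. The generators other than $E$ and $F$ generate $\Ul$. We denote by $\EE_k\subseteq A$ the subspace on which $\Ul$ acts by the character of weight $k\varpi_x$. Then $\EE_k\EE_l=\EE_{k+l}$, and $B:=\EE_0=\OO_q(G/L_S)$ is a finitely generated algebra \cite{HK}. Put $B^+:=B\cap\ker\e$.

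The \emph{order} of a word in the generators of $U$ is the number of its letters equal to $E$ or $F$.

\begin{lem}\label{lem:words}
We have $\bigcap_m(B^+)^m=0$. Moreover, for any word $w$, the space $wB$ lies in a finite sum of $\Ul$-isotypic components of $A$.
\end{lem}
\begin{proof}
If $w$ has order $m$, each term of its coproduct in $U^{\otimes(m+1)}$ has a leg in $\Ul$, and so $w$ pairs to zero with $(B^+)^{m+1}$. This gives the first claim. Since $(B^+)^{m+1}$ has finite codimension in $B$, and $\Delta(B)\subseteq A\otimes B$, the words of order $m$ span a finite-dimensional $\Ul$-module of operators $B\to A$. This gives the second.
\end{proof}

\subsection{The Heckenberger--Kolb Calculi}
Let $\Omega^\bullet$ be the Heckenberger--Kolb $*$-calculus of $B$, and write $\Phi(\Omega^k):=\Omega^k/B^+\Omega^k$. We need the following facts from \cite{HK,HKdR,Mat}, see also \cite[\S4.6]{DKOSS}.
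\begin{itemize}
\item[(C1)] Takeuchi's equivalence embeds $\Omega^k$ in $A\otimes\Phi(\Omega^k)$, with the left $A$-coaction and both $B$-actions given on the first factor.
\item[(C2)] The bimodules $\Omega^{(0,1)}$ and $\Omega^{(1,0)}$ are simple as covariant modules, and their tangent spaces are generated over $\Ul$ by $E$ and $F$ respectively.
\item[(C3)] $\Omega^2$ is the quotient of $\Omega^1\otimes_B\Omega^1$ by the sub-bimodule generated by those $\sum\exd b_i\otimes\exd b_i'$ for which $\sum b_i\exd b_i'=0$.
\item[(C4)] The coinvariant $2$-forms make up a one-dimensional subspace of $\Omega^{(1,1)}$.
\end{itemize}
By (C2), covariant bimodule maps $\iota_E,\iota_F:\Omega^1\to A$ are defined by
\[
\iota_E(b\,\exd b'):=b\,(Eb'),\qquad \iota_F(b\,\exd b'):=b\,(Fb'),
\]
and their kernels are $\Omega^{(1,0)}$ and $\Omega^{(0,1)}$ respectively. By \eqref{eq:star} we have $\iota_E(\omega^*)=-\iota_F(\omega)^*$.

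\subsection{Smooth Functions and Forms}
For a dominant weight $\mu$, put $|\mu|:=(\mu,\vartheta)\in\mathbb Z_{\geq0}$. Moving a root into the dominant chamber shows that
\begin{equation}\label{eq:wt}
|(\lambda,\alpha)|\le|\mu|,\qquad\text{for all weights $\lambda$ of $V_\mu$ and all roots $\alpha$.}
\end{equation}
For $s\in\mathbb R$, let $H^s$ be the completion of $A$ in the norm
\[
\|a\|_s^2:=\sum_\mu Q^{s|\mu|}\haar(a_\mu a_\mu^*),\qquad\text{where } a=\sum_\mu a_\mu,\quad a_\mu\in C(V_\mu).
\]
Let $H^s_B$ be the closure of $B$ in $H^s$, and put $A^\infty:=\bigcap_sH^s$. By the orthogonality relations, the $C^*$-norm on $C(V_\mu)$ lies between $\|\cdot\|_0$ and $c^{|\mu|}\|\cdot\|_0$, for a constant $c$. So $A^\infty$ consists of the series in $C(G_q)$ whose terms decay faster than any exponential in $|\mu|$. The action of $U$ extends continuously to $A^\infty$.

\begin{lem}\label{lem:sob}
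For every $s\in\mathbb R$, right multiplication by an element of $A^\infty$ is bounded on $H^s$, and a word of order $m$ is bounded from $H_B^{s+m}$ to $H^s$.
\end{lem}
\begin{proof}
Right multiplication by $a\in C(V_\nu)$ has norm at most $\|a\|$ on $H^0$, and by \eqref{eq:wt} it changes $|\mu|$ by at most $|\nu|$. Its norm on $H^s$ is thus at most $(2|\nu|+1)Q^{|s||\nu|/2}\|a\|$. Summing over $\nu$ proves the first claim.

By Lemma \ref{lem:words}, for the second claim it suffices to estimate each letter on a finite sum of $\Ul$-isotypic components. By \eqref{eq:star}, $K_i$ is symmetric on each $C(V_\mu)$ and the adjoint of $E_i$ is $F_iK_i$. Hence the letters from $\Ul$ are bounded on such a sum. On the $(n+1)$-dimensional irreducible module of $U_p(\mathfrak{sl}_2)=\langle E,F,K^{\pm1}\rangle$, the eigenvalues of $EF$ and $FE$ are $O(\max(p,p^{-1})^n)$. Inside $C(V_\mu)$ this is $O(Q^{|\mu|})$ by \eqref{eq:wt}. So on the part of our sum lying in $C(V_\mu)$, the norms of $E$ and $F$ are $O(Q^{|\mu|/2})$.
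\end{proof}

In particular, $A^\infty$ is a $*$-algebra. We write $B^\infty$, $\EE_k^\infty$, and $\Omega^k_\infty$ for the closures of $B$, $\EE_k$, and $\Omega^k$, using (C1) in the last case. The latter two are obtained by applying $B^\infty\otimes_B-$. The product of forms, $*$, $\exd$, $\iota_E$, and $\iota_F$ are built from multiplications, the involution, and the action of $U$, so they extend by continuity.

\subsection{Hermitian Modules and Positivity}
An \emph{Hermitian module} over $B$ is a finitely generated projective left $B$-module $\F$ with a pairing $h:\F\times\F\to B$, which is $B$-linear in the first variable, identifies the conjugate of $\F$ with its dual, and satisfies $h(f,g)^*=h(g,f)$ and $h(f,f)\ge0$. We understand positivity in $C(G_q)$, so that all Hermitian modules in the sense of \cite{DKOSS} are included. A \emph{smooth} Hermitian module is defined in the same way over $B^\infty$. An example is the \emph{completion} $\F^\infty:=B^\infty\otimes_B\F$ of an Hermitian module over $B$. In either setting we can, and do, fix elements $f_1,\dots,f_n,g_1,\dots,g_n$ such that
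\begin{equation}\label{eq:frame}
f=\sum_ih(f,g_i)f_i,\qquad\text{for all }f\in\F.
\end{equation}
The \emph{fibre} of $\F$ is $\F/(\ker\e)\F$. It has the inner product $\e\circ h$, and its dimension is the \emph{rank} of $\F$.

A connection $\nabla:\F\to\Omega^1\otimes_B\F$ is \emph{Hermitian} if, for $\nabla f=\sum\omega_i\otimes f_i$ and $\nabla g=\sum\nu_i\otimes f_i$,
\[
\exd h(f,g)=\sum_i\omega_ih(f_i,g)+\sum_ih(f,f_i)\nu_i^*.
\]
An \emph{Hermitian holomorphic module} is an Hermitian module with a flat $(0,1)$-connection $\overline\partial_\F$. This extends to a unique Hermitian connection, the \emph{Chern connection} \cite{BM}.

We give $\EE_k$ the metric $h(e,e')=ee'^*$ and its unique covariant holomorphic structure \cite[Theorem 4.5]{DKOSS1}. The Chern connection is then covariant, so by Takeuchi's equivalence its curvature is $\omega_k\otimes\id$ for a coinvariant $2$-form $\omega_k$, as in \cite[Lemma 3.4]{DKOSS}. We put $\kappa:=\bi\omega_1$. Proposition \ref{prop:lines} shows that $\kappa$ is real and non-zero. For $q$ near $1$, it is a positive multiple of the K\"ahler form $\kappa_+$ of \cite{DKOSS}, by Theorem 4.9 there.

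\begin{defn}
An Hermitian holomorphic module is \emph{projectively flat} if there is a $2$-form $\omega$ such that $\nabla^2f=\omega\otimes f$ for all $f$. It is \emph{positive}, \emph{flat}, or \emph{negative} if this holds with $\omega=-\theta\bi\kappa$, where $\theta>0$, $\theta=0$, or $\theta<0$ respectively.
\end{defn}

The definition involves only the form $\kappa$, and so it makes sense for every $q$. We will use neither the Lefschetz property nor the Hodge map.

\section{Connections and the Relations of $U_q(\mathfrak g)$}\label{sec:pullback}

In this section and the next, $\F$ is a smooth Hermitian module with an arbitrary Hermitian connection $\nabla$.

\subsection{The Pullback of a Connection}
Put $\tF:=A^\infty\otimes_{B^\infty}\F$, and write $af$ for $a\otimes f$. The pairing $\tH(af,a'g):=a\,h(f,g)a'^*$ is positive, since Gram matrices are positive \cite[Chapter 4]{Lance}. It is definite because \eqref{eq:frame} extends to $\tF$. Define operators on $\tF$ by
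\[
E(af):=(Ea)f+a\,(\iota_E\otimes\id)\nabla f,\qquad F(af):=(Fa)f+(K^{-1}a)(\iota_F\otimes\id)\nabla f,
\]
and $X(af):=(Xa)f$ for $X\in\Ul$. They are well defined by the Leibniz rule. The $\Ul$-invariant subspace of $\tF$ is $\F$. Since $\ker\iota_E\cap\ker\iota_F=0$, the operators $E$ and $F$ determine $\nabla$.

Let $\widehat U$ be the Hopf algebra defined like $U$, but with the relations for $[E_i,F_j]$ and the Serre relations omitted. Checking on generators, we see that $\tF$ is a $\widehat U$-module with
\begin{equation}\label{eq:leib}
X(a\xi)=(X_{(1)}a)(X_{(2)}\xi),\qquad\text{for }a\in A^\infty,\ \xi\in\tF.
\end{equation}
Moreover, for every $i$,
\begin{equation}\label{eq:herm}
E_i\tH(\xi,\eta)=\tH(E_i\xi,K_i^{-1}\eta)-\tH(\xi,F_i\eta),\qquad K_i\tH(\xi,\eta)=\tH(K_i\xi,K_i^{-1}\eta).
\end{equation}
Indeed, for $\xi,\eta\in\F$ the only non-trivial case is that of $E$, which follows on applying $\iota_E$ to the Hermitian condition. The general case then follows from \eqref{eq:star} and \eqref{eq:leib}. Applying $\haar$, we obtain the formal adjoints for the inner product $\langle\cdot,\cdot\rangle:=\haar\circ\tH$:
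\begin{equation}\label{eq:adj}
K_i^\dagger=K_i,\qquad E_i^\dagger=F_iK_i=q^{(\alpha_i,\alpha_i)}E_i^*.
\end{equation}

\subsection{The Curvature Operator}

\begin{lem}\label{lem:second}
Let $R\in\widehat U$ be a linear combination of words of order $m$, and suppose that $R$ annihilates $B$.
\begin{enumerate}
\item If $m=1$, then $R$ annihilates $\F$.
\item If $m=2$, there is a covariant bimodule map $\beta_R:\Omega^2\to A$, independent of $\F$, such that $Rf=(\beta_R\otimes\id)\nabla^2f$ for all $f\in\F$. If $R$ has weight $\lambda$, then so do the values of $\beta_R$.
\end{enumerate}
\end{lem}
\begin{proof}
For a word $Y$ of order one, put $\iota_Y(b\,\exd b'):=b\,(Yb')$. If $Y=Y_1EY_2$, then $\iota_Y=\e(Y_2)Y_1\circ\iota_E$, and similarly for $F$. So $\iota_Y$ is a covariant bimodule map, and $Yf=(\iota_Y\otimes\id)\nabla f$. This proves (i).

For (ii), write $R=\sum XY$, with $X$ and $Y$ of order one. Let $\sum X'\otimes X''$ be the part of $\Delta X$ whose first leg has order zero, and define
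\[
D(\omega):=\sum X\iota_Y(\omega),\qquad \beta(\omega\otimes\nu):=-\sum\iota_{X'Y}(\omega)\,\iota_{X''}(\nu).
\]
If $\nabla f=\sum\omega_i\otimes f_i$ and $\nabla f_i=\sum\omega_{ij}\otimes f_j$, then \eqref{eq:leib} gives
\begin{equation}\label{eq:Rf}
Rf=\sum_iD(\omega_i)f_i-\sum_{i,j}\beta(\omega_i\otimes\omega_{ij})f_j.
\end{equation}
The Leibniz rule in $A$ gives $D(\omega b)=D(\omega)b-\beta(\omega\otimes\exd b)$. Also $D(\exd b)=Rb=0$. Hence
\[
D\big((\exd b)b'\big)=-\beta(\exd b\otimes\exd b').
\]
If $\sum b_i\exd b_i'=0$, then $\sum(\exd b_i)b_i'$ is exact, and so $\beta(\sum\exd b_i\otimes\exd b_i')=0$. By (C3), $\beta$ descends to a map $\beta_R$ on $\Omega^2$, and the last display says that $D=\beta_R\circ\exd$. This identity extends to smooth forms by continuity. Since $\nabla^2f=\sum\exd\omega_i\otimes f_i-\sum\omega_i\wedge\omega_{ij}\otimes f_j$, the claim follows from \eqref{eq:Rf}.
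\end{proof}

Taking $R=p[E,F]$ gives the map
\begin{equation}\label{eq:beta}
\beta_0(\omega\wedge\nu)=p^{-1}\iota_E(\omega)\iota_F(\nu)-p\,\iota_F(\omega)\iota_E(\nu).
\end{equation}

\begin{defn}
The \emph{curvature operator} of $\nabla$ is the $A^\infty$-linear map $\Theta:\tF\to\tF$ with $\Theta f=(\beta_0\otimes\id)\nabla^2f$ for $f\in\F$. We write $\Theta\ge\theta$ if $\tH(\Theta\xi,\xi)\ge\theta\,\tH(\xi,\xi)$ in $C(G_q)$ for all $\xi\in\tF$, and similarly for upper bounds.
\end{defn}

Classically, the value of $\Theta$ at $g\in G$ is the curvature along the $g$-translate of the Schubert line.

\begin{prop}\label{prop:rel}
The operator $\Theta$ is self-adjoint for $\tH$, and on $\tF$ we have
\begin{equation}\label{eq:EF}
[E,F]=\frac{K-\Gamma K^{-1}}{p-p^{-1}},\qquad\text{where }\Gamma:=1-(1-p^{-2})\Theta.
\end{equation}
If $\nabla^2=\omega\otimes\id$ with $\omega$ coinvariant, then all the other defining relations of $U$ hold on $\tF$.
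\end{prop}
\begin{proof}
Each relation $R$ omitted from $\widehat U$ is skew-primitive in $\widehat U$, say $\Delta R=R\otimes K'+K''\otimes R$ with $K',K''$ grouplike. Since $R$ annihilates $A^\infty$, we get $R(af)=(K''a)Rf$. For $R=[E,F]-(K-K^{-1})/(p-p^{-1})$ we have $K''=K^{-1}$, so $R$ acts as $p^{-1}\Theta K^{-1}$. This is \eqref{eq:EF}. By \eqref{eq:adj} it follows that $\Theta$ is symmetric for $\haar\circ\tH$. As $\Theta$ is $A^\infty$-linear and $\haar$ is faithful, it is self-adjoint for $\tH$.

Because $\alpha_x$ is long, every other relation is homogeneous of order at most two, and those of order two have non-zero weight. Relations of order zero hold by definition, and those of order one by Lemma \ref{lem:second}(i). In order two, $\beta_R(\omega)$ is coinvariant, hence a scalar, and has non-zero weight. So it vanishes, and Lemma \ref{lem:second}(ii) applies.
\end{proof}

\subsection{The Relative Line Modules}
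Since $\EE_{-k}\EE_k=B$, multiplication identifies the pullback of $\EE_k^\infty$ with $A^\infty$, and $\tH(a,a')=aa'^*$.

\begin{prop}\label{prop:lines}
Under this identification, the operators $E$, $F$, $K$ of the Chern connection of $\EE_k$ are $p^{-k}E$, $F$, $p^{-k}K$, for the usual action on $A^\infty$. The form $\kappa$ is real, $\beta_0(-\bi\kappa)=1$, and the curvature of $\EE_k$ is $-(k)\bi\kappa\otimes\id$.
\end{prop}
\begin{proof}
The claim for $K$ is clear. By \eqref{eq:leib}, the difference of the two operators proposed for $E$ is determined by its value at $1$. By covariance this value is a scalar, and it has weight $\alpha_x$, so it is zero. The same argument applies to $F$. Comparing with \eqref{eq:EF}, we find $\Gamma=p^{-2k}$, that is, $\beta_0(\omega_k)=(k)$. By (C4), $\omega_k=(k)\omega_1=-(k)\bi\kappa$. Finally, \eqref{eq:beta} gives $\beta_0(\omega^*)=-\beta_0(\omega)^*$, so $\beta_0(\kappa^*)=\bi=\beta_0(\kappa)$ and $\kappa^*=\kappa$.
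\end{proof}

In particular, any Hermitian connection with curvature $-\theta\bi\kappa\otimes\id$ has $\Theta=\theta$.

\begin{remark}
For the Podle\'s sphere this is the formula recorded in \cite[Example 4.10]{DKOSS}. For $\OO_q(\mathbb{CP}^n)$ the base of the quantum integer is stated in \cite{KO} as $q^{-2/(n+1)}$, whereas our computation gives $q^{-2}$ for every $n$. We do not use the formula of \cite{KO}.
\end{remark}

\section{Curvature Bounds from Rank and Degree}\label{sec:bounds}

\subsection{Restriction to the Quantum Schubert Line}
Restriction of functionals to $U_p(\mathfrak{sl}_2)$ is a $*$-homomorphism $A\to\OO_p(SU_2)$ commuting with $E$, $F$, and $K$. Let $\left(\begin{smallmatrix}\ma&\mb\\ \mc&\md\end{smallmatrix}\right)$ be the matrix coefficients of the representation $K=\mathrm{diag}(p,p^{-1})$, $E=p^{-1/2}e_{12}$, $F=p^{1/2}e_{21}$. Then
\begin{gather*}
\mb\ma=p\,\ma\mb,\qquad \mc\ma=p\,\ma\mc,\qquad \md\mb=p\,\mb\md,\qquad \mb\mc=\mc\mb,\\
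\md=\ma^*,\qquad \mc=-p\,\mb^*,\qquad \ma\ma^*=1-\mb\mb^*,\qquad \ma^*\ma=1-p^2\mb\mb^*.
\end{gather*}
In the standard representation on $\ell^2:=\ell^2(\mathbb Z_{\ge0})$, the element $\ma$ is a weighted shift, and $\mb$ is diagonal with $m$-th entry $p^m$ if $p<1$, and $p^{-m-1}$ if $p>1$. Let $\pi$ be the resulting representation of $A^\infty$. We let matrices act on row vectors, from the right. Since $\mb$ and $\mc$ are compact, modulo compact operators we have
\begin{equation}\label{eq:symbol}
\pi(e)\equiv\e(e)\,\ma^k,\qquad\text{for }e\in\EE_k^\infty.
\end{equation}

Consider the unbounded weighted shift $\zeta:=-p^{-1/2}(p-p^{-1})^{-1}\ma\mb^{-1}$. With $\tau:=p(p-p^{-1})^{-2}$, the relations above give
\begin{equation}\label{eq:zeta}
\zeta\zeta^*=\tau(\mb^{-2}-1),\qquad \zeta^*\zeta=\tau(p^{-2}\mb^{-2}-1).
\end{equation}
We also have the identity of matrices
\begin{equation}\label{eq:inner}
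\pi(Ey)=\zeta\,\pi(Ky)-\pi(y)\,\zeta,\qquad\text{for }y\in A^\infty.
\end{equation}
Indeed, both sides obey the same twisted Leibniz rule, both send $\ma,\mb,\mc,\md$ to $0,p^{-1/2}\ma,0,p^{-1/2}\mc$, and their entries are continuous in $y$. Let $Z$ be the closed operator $v\mapsto v\zeta$. The operators $Z$ and $Z^*$ have the same domain $\DD_0$, which is compactly embedded in $\ell^2$. We use the same symbols for finite direct sums of these operators.

Let $c_{00}$ be the space of finitely supported vectors, and let $\KK$ be the Hausdorff completion of $c_{00}\otimes\tF$ for
\[
\langle v\otimes\xi,v'\otimes\eta\rangle:=v\,\pi\big(\tH(\xi,\eta)\big)\,v'^*.
\]
In $\KK$ we have $v\otimes a\xi=v\pi(a)\otimes\xi$. A tuple $u=(u_1,\dots,u_m)$ in $\F$ defines a bounded operator
\[
J_u:(\ell^2)^m\to\KK,\quad (v_i)\mapsto\sum v_i\otimes u_i,\qquad\text{with}\quad J_u^*(v\otimes\xi)=\big(v\,\pi(\tH(\xi,u_i))\big)_i .
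\]
For the tuples $f=(f_i)$ and $g=(g_i)$ of \eqref{eq:frame} we have $J_fJ_g^*=1$.

Let $r$ be the rank of $\F$, let $u_1,\dots,u_r$ lift an orthonormal basis of the fibre, and put $W:=J_u$. By \eqref{eq:symbol}, $W^*W-1$ is compact, and $J_{u'}$ is compact for any tuple $u'$ vanishing in the fibre. Taking $u_i':=f_i-\sum_jh(f_i,u_j)u_j$, we see that $1-WW^*=J_{u'}J_g^*$ is compact. So $W$ is Fredholm.

\begin{defn}
The \emph{degree} of $\F$ is $\ind W$ if $p<1$, and $-\ind W$ if $p>1$.
\end{defn}

Lifts of any basis of the fibre give the same index. Moreover, $J_g^*$ identifies $\KK$ topologically with $(\ell^2)^n\pi(\mathsf e)$, where $\mathsf e$ is an idempotent matrix presenting $\F$. So the degree depends only on the module $\F$, and it is additive in direct sums. For $\F=\EE_k^\infty$ we have $\KK=\ell^2$ and $W\equiv\ma^k$ by \eqref{eq:symbol}. The map $v\mapsto v\ma$ has index $1$ if $p<1$, and $-1$ if $p>1$. Hence $\EE_k^\infty$ has degree $k$.

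\subsection{A $q$-Oscillator}
Define operators on $c_{00}\otimes\tF$ by
\[
T(v\otimes\xi):=v\zeta\otimes K\xi-v\otimes E\xi,\qquad T'(v\otimes\xi):=v\zeta^*\otimes K\xi-v\otimes FK\xi .
\]
The operator $\id\otimes\Gamma$ is bounded on $\KK$ and inherits any upper or lower bound for $\Gamma$ \cite[Chapter 4]{Lance}. We denote it again by $\Gamma$.

\begin{lem}\label{lem:osc}
The operator $T$ descends to a closable operator on $\KK$, whose closure we again denote by $T$.
\begin{enumerate}
\item The operators $T$ and $T^*$ have the same domain $\DD$, which is compactly embedded in $\KK$.
\item Each $J_u$ maps $\DD_0^m$ to $\DD$, and $J_u^*$ maps $\DD$ to $\DD_0^m$. The operators $TJ_u-J_uZ$ and $T^*J_u-J_uZ^*$ are bounded.
\item As quadratic forms on $\DD$, we have $TT^*+\tau\Gamma=p^{-2}(T^*T+\tau\Gamma)$.
\end{enumerate}
\end{lem}
\begin{proof}
Apply \eqref{eq:inner} to $y=\tH(\xi,K\eta)$, and use \eqref{eq:herm}. Suppressing $\pi$, we obtain
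\[
\zeta\,\tH(K\xi,\eta)-\tH(E\xi,\eta)=\tH(\xi,K\eta)\,\zeta-\tH(\xi,FK\eta).
\]
Thus $T$ and $T'$ are formally adjoint. Hence they preserve null vectors and are closable, and we replace both by their closures.

Since $Ku_i=u_i$, the operators $TJ_u-J_uZ$ and $T'J_u-J_uZ^*$ are bounded on $c_{00}^m$. Therefore $J_u\DD_0^m\subseteq\dom T\cap\dom T'$, and $J_u^*$ maps both $\dom T^*$ and $\dom T'^*$ into $\DD_0^m$. Now $J_fJ_g^*=1$ shows that all four domains equal $J_f\DD_0^n$. So $T'=T^*$, and the inclusion of this domain in $\KK$ factors through the compact inclusion of $\DD_0^n$. This proves (i) and (ii).

In $TT'-p^{-2}T'T$ the mixed terms cancel, because $EK=p^{-2}KE$ and $KF=p^{-2}FK$. Its value on $v\otimes\xi$ is therefore
\[
v(\zeta^*\zeta-p^{-2}\zeta\zeta^*)\otimes K^2\xi+v\otimes[E,F]K\xi=-\frac{v\otimes\Gamma\xi}{p-p^{-1}},
\]
by \eqref{eq:zeta} and \eqref{eq:EF}. As $\tau(1-p^{-2})=(p-p^{-1})^{-1}$, this is (iii) on a core, and hence on $\DD$.
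\end{proof}

\subsection{The Curvature Bounds}

\begin{thm}\label{thm:bounds}
Let $\F$ be a smooth Hermitian module of rank $r>0$ and degree $d$, with an Hermitian connection satisfying $\theta_-\le\Theta\le\theta_+$. Then
\[
\theta_-\le\big(\lfloor d/r\rfloor\big)\qquad\text{and}\qquad\big(\lceil d/r\rceil\big)\le\theta_+ .
\]
For every $r>0$ and $d\in\mathbb Z$, there is an example for which both inequalities are equalities.
\end{thm}
\begin{proof}
Put $(Y,Y_0):=(T,Z)$ if $p<1$, and $(Y,Y_0):=(T^*,Z^*)$ if $p>1$, with $Y_0$ acting on $(\ell^2)^r$. Let $P:=\max(p^2,p^{-2})$. In both cases Lemma \ref{lem:osc}(iii) reads
\begin{equation}\label{eq:osc}
YY^*=P\,Y^*Y+(P-1)\tau\Gamma .
\end{equation}
By \eqref{eq:zeta}, $Y_0$ has index $r$, and the eigenvalues of $Y_0^*Y_0$ are $\tau(P^{\lfloor j/r\rfloor}-1)$, for $j\geq 0$. Let $\lambda_0\le\lambda_1\le\cdots$ be the eigenvalues of $Y^*Y$, counted with multiplicity.

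We first compare $Y$ with $Y_0$. Let $\mathcal L$ be the Banach algebra of bounded operators on $(\ell^2)^r\oplus\KK$ which preserve the domain of $Y_0\oplus Y$ and have bounded commutator with it. By Lemma \ref{lem:osc}(ii), it contains $\mathbf W:=\left(\begin{smallmatrix}0&W^*\\W&0\end{smallmatrix}\right)$. By Duhamel's formula the norm of $e^{\bi t\mathbf W}$ in $\mathcal L$ is $O(1+|t|)$. By Fourier inversion, $\mathcal L$ therefore contains all smooth functions of $\mathbf W$. Since $\mathbf W$ is Fredholm, these include its sign and its kernel projection. In particular, $\ker W\subseteq\DD_0^r$ and $\ker W^*\subseteq\DD$. It follows that the partial isometry in the polar decomposition of $W$ extends to a unitary
\[
(\ell^2)^r\oplus\ker W^*\to\KK\oplus\ker W
\]
which carries $Y_0\oplus0$ to a bounded perturbation of $Y\oplus0$. As $\DD$ is compactly embedded, such a perturbation preserves the index. By the min-max principle, it moves the singular values by a bounded amount. Writing $e:=\ind W$, we conclude that
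\begin{equation}\label{eq:asymp}
\ind Y=r,\qquad \lim_{j\to\infty}\lambda_jP^{-\lfloor(j+e)/r\rfloor}=\tau .
\end{equation}

Since $\ind Y=r$, we have $\lambda_0=\dots=\lambda_{r-1}=0$, and the eigenvalues of $YY^*$ are $\lambda_r,\lambda_{r+1},\dots$. Let $[\gamma_-,\gamma_+]$ be the image of $[\theta_-,\theta_+]$ under $\theta\mapsto1-(1-p^{-2})\theta$, so that $\gamma_-\le\Gamma\le\gamma_+$. The min-max principle applied to \eqref{eq:osc} gives
\[
(P-1)\tau\gamma_-\le\lambda_{j+r}-P\lambda_j\le(P-1)\tau\gamma_+ .
\]
By induction, for $0\le j<r$ and $m\ge0$,
\[
\tau\gamma_-(P^m-1)\le\lambda_{j+mr}\le\tau\gamma_+(P^m-1).
\]
Divide by $\tau P^m$ and let $m\to\infty$. By \eqref{eq:asymp}, $P^{\lfloor(j+e)/r\rfloor}\in[\gamma_-,\gamma_+]$. For $j=0$ and $j=r-1$ the exponents are $\lfloor e/r\rfloor$ and $\lceil e/r\rceil$. By the definition of the degree, this says that $p^{-2k}\in[\gamma_-,\gamma_+]$, or equivalently $(k)\in[\theta_-,\theta_+]$, for both $k=\lfloor d/r\rfloor$ and $k=\lceil d/r\rceil$.

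Finally, write $d=kr+m$ with $0\le m<r$. By Proposition \ref{prop:lines}, the completion of $\EE_k^{\oplus(r-m)}\oplus\EE_{k+1}^{\oplus m}$ attains both bounds.
\end{proof}

Call an Hermitian connection \emph{weakly positive} if $\Theta\geq\delta$ for some $\delta>0$, and \emph{weakly negative} if $\Theta\le-\delta$. Positive modules are weakly positive, and so are all classical Griffiths positive bundles. The theorem and Proposition \ref{prop:lines} give the following.

\begin{cor}\label{cor:weak}
If a module of rank $r>0$ and degree $d$ admits a weakly positive connection then $d\ge r$, and if it admits a weakly negative connection then $d\le-r$. In particular, the left module $\EE_k$ admits some weakly positive Hermitian holomorphic structure if and only if $k>0$, and some weakly negative one if and only if $k<0$.
\end{cor}

\section{The Classification of Positive, Flat, and Negative Modules}\label{sec:class}

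\subsection{A Casimir Element}\label{subsec:cas}
Let $\F$ be a smooth Hermitian module of rank $r>0$ and degree $d$, with an Hermitian connection of curvature $-\theta\bi\kappa\otimes\id$. By Theorem \ref{thm:bounds}, $k:=d/r$ is an integer and $\theta=(k)$. So $\Gamma=p^{-2k}$.

We now replace the operators $E$ and $K$ on $\tF$ by $p^kE$ and $p^kK$. By Proposition \ref{prop:rel}, this makes $\tF$ a $U$-module. The identities \eqref{eq:leib}, \eqref{eq:herm}, and \eqref{eq:adj} remain true, and $\F$ is now the subspace on which $\Ul$ acts by the character of weight $k\varpi_x$. Our task is to find finite-dimensional submodules of $\tF$.

The universal $R$-matrix $\mathcal R$ of $U$ is the product of the Cartan factor $q^{(\mathrm{wt},\mathrm{wt})}$ with a sum of terms in $U^+_\beta\otimes U^-_{-\beta}$, the term for $\beta=0$ being $1\otimes1$ \cite[\S8.3]{KS}. It satisfies $\mathcal R^*=\mathcal R_{21}$. Choose an orthonormal weight basis of $V_\vartheta$. Its weights $\nu_j$ are the roots together with zero. Evaluating the second leg of $\mathcal R$ in this basis gives elements
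\[
l_{ij}\in K_{\nu_i}U^+_{\nu_j-\nu_i},\qquad l_{jj}=K_{\nu_j},
\]
where $K_\nu:=\prod K_m^{n_m}$ for $\nu=\sum n_m\alpha_m$. The partial quantum trace of $\mathcal R_{21}\mathcal R$ is central \cite{Drinfeld}. With $\rho$ the half-sum of the positive roots, it equals
\[
C:=\sum_{i,j}q^{2(\rho,\nu_j)}\,l_{ij}^*l_{ij}\in U.
\]
Evaluating on a highest weight vector shows that $C$ acts on $V_\mu$ by $\sum_jq^{2(\mu+\rho,\nu_j)}$. This lies between two positive constant multiples of $Q^{2|\mu|}$. Hence
\begin{equation}\label{eq:ell}
C:H_B^{s+4}\to H_B^s\quad\text{is an isomorphism, for all }s\in\mathbb R.
\end{equation}
By \eqref{eq:adj}, $l_{ij}^*$ acts on $\tF$ as a positive multiple of $l_{ij}^\dagger$. So $C$ is symmetric on $\tF$, and discarding the terms with $i\ne j$ gives
\begin{equation}\label{eq:lower}
\langle C\xi,\xi\rangle\ge\sum_jq^{2(\lambda+\rho,\nu_j)}\langle\xi,\xi\rangle,\qquad\text{for $\xi\in\tF$ of weight $\lambda$.}
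\end{equation}
Being central, $C$ preserves $\F$. Let $\mathcal H$ be the Hilbert space completion of $\F$.

\begin{lem}\label{lem:eigen}
The space $\mathcal H$ has an orthonormal basis of eigenvectors of $C$ lying in $\F$.
\end{lem}
\begin{proof}
The coefficient of $\alpha_x$ in each $\nu_j$ is $-1$, $0$, or $1$. So $l_{ij}^*l_{ij}$ has order at most four, with equality only when $\nu_i$ and $\nu_j$ have coefficients $-1$ and $1$. In that case each of its words contains two letters $E$, and has total exponent zero in $K$. The rescaling thus multiplies the order four part of $C$ by $p^{2k}$. Before rescaling, a word $w$ sends $bg$, for $b\in B^\infty$ and $g\in\F$, to $(wb)g$ plus terms in which a word of smaller order acts on $b$. Therefore
\[
C(bg_i)=p^{2k}(Cb)g_i+\sum_w(wb)\,\xi_{w,i},
\]
where the sum is finite, the words $w$ have order at most three, and the $\xi_{w,i}\in\tF$ do not depend on $b$.

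Let $I_g:(H^0_B)^n\to\mathcal H$ be the bounded map $(b_i)\mapsto\sum b_ig_i$, and define $I_f$ similarly. Then $I_fI_g^*=1$ by \eqref{eq:frame}. Taking adjoints in \eqref{eq:frame} also gives $\xi=\sum_j\tH(\xi,f_j)g_j$ for $\xi\in\tF$. Expanding the $\xi_{w,i}$ in this way, we get
\[
CI_g=I_g(p^{2k}C+N)\qquad\text{on }(B^\infty)^n.
\]
Here $N$ is bounded from $(H_B^{s+3})^n$ to $(H_B^s)^n$ for all $s$, by Lemma \ref{lem:sob}. By duality, so is its formal adjoint $N^\dagger$.

Let $C_{\max}$ be the Hilbert space adjoint of $C|_\F$. For $\xi\in\dom C_{\max}$ and $v:=I_g^*\xi$, we obtain
\begin{equation}\label{eq:boot}
p^{2k}Cv=I_g^*C_{\max}\xi-N^\dagger v.
\end{equation}
By \eqref{eq:ell}, the norm $\|v\|_1$ is bounded by a multiple of the graph norm of $\xi$. Since $\xi=I_fv$ and $H^1_B\to H^0_B$ is compact, $\dom C_{\max}$ is compactly embedded in $\mathcal H$.

If $C_{\max}\xi=z\xi$ with $z\in\mathbb C$, then \eqref{eq:boot} shows that $v\in(H_B^s)^n$ implies $v\in(H_B^{s+1})^n$. So $v\in(B^\infty)^n$ and $\xi\in\F$. As $C$ is symmetric on $\F$, the operator $C_{\max}$ has no non-real eigenvalues. It is therefore self-adjoint, its resolvent is compact, and its eigenvectors lie in $\F$.
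\end{proof}

\subsection{Smooth Modules of Constant Curvature}

\begin{thm}\label{thm:smooth}
Let $\F$ be a smooth Hermitian module of rank $r>0$, with an Hermitian connection of curvature $-\theta\bi\kappa\otimes\id$. Then $\theta=(k)$ for a unique $k\in\mathbb Z$, and there is a $B^\infty$-module isomorphism $\F\simeq(\EE_k^\infty)^{\oplus r}$ preserving the metrics and the connections.
\end{thm}
\begin{proof}
We have seen that $\theta=(k)$, and we use the $U$-module structure of \S\ref{subsec:cas}. Let $\mathcal N\subseteq\tF$ be the space of $U$-invariant vectors.

Let $f\in\F$ be an eigenvector of $C$. The module $Uf$ is spanned by vectors of integral weight, and $C$ acts on it by a scalar. By \eqref{eq:lower}, the numbers $|(\lambda+\rho,\alpha)|$ are bounded as $\lambda$ runs over the weights of $Uf$ and $\alpha$ over the roots. So there are finitely many weights. Since $Uf=U^-U^+f$, and $U^\pm$ have finite-dimensional weight spaces, $Uf$ is a finite-dimensional module of type $1$.

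Choose a basis $\xi_j$ of $Uf$, with $X\xi_j=\sum_i\langle X,u_{ij}\rangle\xi_i$ and $u_{ij}\in A$. Following the proof of the fundamental theorem of Hopf modules, put $\eta_j:=\sum_i\mathrm S^{-1}(u_{ij})\xi_i$, where $\mathrm S$ is the antipode. By \eqref{eq:leib} and the antipode axiom, $\eta_j\in\mathcal N$ and $\xi_j=\sum_iu_{ij}\eta_i$. Thus every eigenvector of $C$ in $\F$ lies in $A\mathcal N$.

For $\eta,\eta'\in\mathcal N$, it follows from \eqref{eq:herm} that $\tH(\eta,\eta')$ has weight zero and is killed by every $E_i$. So it is a scalar, and $\tH$ is an inner product on $\mathcal N$. If $n_1,\dots,n_m\in\mathcal N$ are orthonormal, then
\[
\delta_{ab}=\sum_{i=1}^n\e\big(\tH(n_a,g_i)\big)\,\e\big(\tH(f_i,n_b)\big),
\]
which forces $m\le n$. So we may take $n_1,\dots,n_m$ to be a basis of $\mathcal N$.

The $A^\infty$-linear projection $\xi\mapsto\xi-\sum_a\tH(\xi,n_a)n_a$ is contractive for $\langle\cdot,\cdot\rangle$ and kills $A\mathcal N$. By Lemma \ref{lem:eigen} it kills a dense subspace of $\F$, hence $\F$, and hence $\tF$. Therefore
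\[
\Psi:(A^\infty)^m\to\tF,\qquad(y_a)\mapsto\sum_ay_an_a,
\]
is an isomorphism of $A^\infty$-modules preserving the metrics. It is $U$-linear by \eqref{eq:leib}. Passing to the subspaces on which $\Ul$ acts by the character of weight $k\varpi_x$, we get an isometric isomorphism $(\EE_k^\infty)^{\oplus m}\to\F$, and so $m=r$. Its pullback is $\Psi$, which intertwines the operators $E$ and $F$ of the two connections by Proposition \ref{prop:lines}. These operators determine the connections.
\end{proof}

\subsection{Modules over $\OO_q(G/L_S)$}
We now return to the algebraic setting of \cite{OSV,DKOSS}, where no assumption on the rank is needed.

\begin{thm}\label{thm:main}
Let $\OO_q(G/L_S)$ be an irreducible quantum flag manifold, with $q>0$ and $q\neq1$. For a non-zero Hermitian holomorphic module $\F$ over $\OO_q(G/L_S)$, the following are equivalent:
\begin{enumerate}
\item $\F$ is projectively flat,
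\item $\F$ is positive, flat, or negative,
\item $\F^\infty\simeq(\EE_k^\infty)^{\oplus r}$ as Hermitian holomorphic modules, for some $k\in\mathbb Z$ and $r>0$.
\end{enumerate}
In this case the curvature is $-(k)\bi\kappa\otimes\id$, so $\F$ is positive, flat, or negative according as $k>0$, $k=0$, or $k<0$.
\end{thm}
\begin{proof}
Suppose that $\nabla^2=\omega\otimes\id$. Curvature is left $B$-linear, so $(b\omega-\omega b)\otimes f=0$, and hence $(b\omega-\omega b)h(f,f)=0$, for all $b\in B$ and $f\in\F$. Since $A$ is a domain, the coefficients of $\omega$ in the embedding (C1) commute with $B$. They are scalars by Proposition \ref{prop:comm}, so $\omega$ is coinvariant. By (C4), $\omega=-\theta\bi\kappa$, and $\theta$ is real because $\Theta$ is self-adjoint. Thus (i) implies (ii).

If $\F$ had rank zero, then $\F=(B^+)^m\F$ for all $m$, and $h$ would vanish by Lemma \ref{lem:words}. So $\F^\infty$ has positive rank, and (ii) implies (iii) by Theorem \ref{thm:smooth}. Finally, (iii) implies the curvature formula, and hence (i), by Proposition \ref{prop:lines}.
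\end{proof}

This yields a criterion in the spirit of \cite[Corollary 3.6]{DKOSS}, valid without covariance.

\begin{cor}
Let $\F\neq0$ be projectively flat of rank $r$, and let $m$ be the dimension of the kernel of $\overline\partial_\F$ on $\F^\infty$. Then $\F$ is positive if and only if $m>r$, flat if and only if $m=r$, and negative if and only if $m=0$.
\end{cor}
\begin{proof}
By Proposition \ref{prop:lines}, the holomorphic elements of $\EE_k^\infty$ are the highest weight vectors of weight $k\varpi_x$ in $A^\infty$, in agreement with the Borel--Weil theorem of \cite{BW}. So $m=r\dim V_{k\varpi_x}$ for $k\ge0$, and $m=0$ for $k<0$.
\end{proof}

\begin{eg}
The rank assumption cannot be dropped from Theorem \ref{thm:smooth}. Let $B$ be the Podle\'s sphere, and let $\mathsf e$ be the spectral projection of $y:=\mb\mb^*/\|\mb\|^2$ for the eigenvalue $1$. The polynomials $\prod_{j=1}^m(y-Q^{-2j})/(1-Q^{-2j})$ approximate $\mathsf e$ to within $O(Q^{-m^2})$, so $\mathsf e\in B^\infty$. The module $\F:=B^\infty\mathsf e$, with $h(f,g)=fg^*$, is non-zero and has rank zero. Each $\omega=-\omega^*\in\mathsf e\,\Omega^1_\infty\mathsf e$ gives an Hermitian connection $f\mapsto(\exd f+f\omega)\otimes\mathsf e$. Its curvature has the form $-\theta\bi\kappa\otimes\id$, because $\Omega^2=B\kappa$ and $\mathsf eB^\infty\mathsf e=\mathbb C\mathsf e$.

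Here $\KK$ is one-dimensional, so $T$ is a scalar. Since $\iota_E(\Omega^1)=\EE_2$, we can make $\iota_E(\omega)$ any multiple of $\mathsf e\,\mc^2\mathsf e$, and so $T$ takes every complex value. Lemma \ref{lem:osc}(iii) gives $\Gamma=-|T|^2/\tau$. Hence every $\theta$ with $(1-p^{-2})\theta\ge1$ occurs, and none of these values is of the form $(k)$.
\end{eg}

\begin{remark}\label{rem:open}
For $q=1$, the completion in Theorem \ref{thm:main}(iii) is necessary. If $b\in B$ is real and non-constant, then $\exd+\bi\,\exd b$ is a flat Hermitian connection on $B$, and its parallel section $e^{-\bi b}$ does not lie in $B$. For $q\ne1$ the completion can be omitted when $\F$ is an Hermitian holomorphic relative Hopf module. In that case $C$ preserves the finite-dimensional isotypic components of the coaction, so $\F$ is spanned by eigenvectors, and the proof of Theorem \ref{thm:smooth} applies with $A$ in place of $A^\infty$. We have not been able to decide whether it can be omitted for all modules when $q\neq1$.
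\end{remark}

\appendix
\section{The Commutant of $\OO_q(G/L_S)$}\label{app}

The following fact is used only for the implication from (i) to (ii) in Theorem \ref{thm:main}. It is likely to be known to experts.

\begin{prop}\label{prop:comm}
An element of $A$ which commutes with $B$ is a scalar.
\end{prop}
\begin{proof}
The standard isomorphism $\OO_q(G)\simeq\OO_{q^{-1}}(G)$ preserves $B$, so we may assume $q<1$. We use Soibelman's representations, as presented in \cite[\S2]{NT}. Let $\pi_i$ be the analogue of $\pi$ for the root $\alpha_i$, and let $\pi_w$ be the tensor product of the $\pi_i$ along a reduced word for $w$. Let $\chi_t$ be the character given by a point $t$ of the maximal torus. The representations $\pi_{w_0}\otimes\chi_t$ are jointly faithful.

Let $w$ be the shortest element of the coset $w_0W_S$. Then $\pi_w$ is irreducible on $B$, by \cite[Theorem 5.9]{DS} or \cite[Theorem 2.2]{NT}. Let $\sigma:A\to\OO_q(L_S)$ be the restriction map, and put $\phi:=(\pi_w\otimes\sigma)\Delta$. Every $\pi_{w_0}\otimes\chi_t$ factors through $\phi$, so $\phi$ is injective. Also $\phi(b)=\pi_w(b)\otimes1$ for $b\in B$. Hence if $a$ commutes with $B$, then $\phi(a)=1\otimes a'$, and it remains to show that $a'$ is a scalar.

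Every simple reflection occurs in $w$, because $\varpi_x-w\varpi_x=\varpi_x-w_0\varpi_x$ is a non-zero dominant weight, and so involves every simple root. For $t$ in the circle $T_i$ of the coroot $\alpha_i^\vee$, the character $\chi_t$ factors through $\pi_i$. In particular $\e$ does, and it follows that each $\pi_i$ factors through $\pi_w$. Therefore
\[
(\pi_i\otimes\sigma)\Delta(a)=1\otimes a',\qquad(\chi_t\otimes\sigma)\Delta(a)=a',\qquad\text{for all $i$ and }t\in T_i.
\]
Taking $t=1$ gives $a'=\sigma(a)$. So $a'$ is invariant under left translation by the torus. For $\alpha_j\in S$, the representations $\pi_j\otimes\chi_t$ with $t\in T_j$ are jointly faithful on the corresponding quantum $SU_2$, so $a'$ is left invariant under that subgroup too. Hence $\langle X,a'\rangle=\e(X)\e(a')$ for all $X\in\Ul$, and $a'$ is a scalar.
\end{proof}

\end{document}
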